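\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,float,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\OG}{OG}
\numberwithin{equation}{section}

\title[Unirational moduli spaces of elliptic K3 surfaces]{Unirational moduli spaces of elliptic K3 surfaces via Mukai models and double planes}
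\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of $U\oplus\langle-2k\rangle$-polarized K3 surfaces is unirational for every $k\le109$ and for sixteen larger values of $k$. The largest is $k=151$, which lies between two values where the Kodaira dimension is non-negative. The proof uses pairs of rational and elliptic curves in homogeneous varieties and on double planes.
\end{abstract}

\maketitle

\section{Introduction}

Mukai's projective models \cite{Mu88} show that the moduli spaces of polarized K3 surfaces of small genus are unirational, whereas in large genus they are of general type \cite{GHS}. One would like to locate the corresponding transition in other series of lattice polarized K3 surfaces. This article deals with elliptic K3 surfaces of Picard rank $3$. The N\'eron--Severi lattice of such a surface is $U\oplus\langle-2k\rangle$, where $U$ is the hyperbolic plane and $k\ge1$. We write $\cM_{2k}$ for the $17$-dimensional moduli space of K3 surfaces polarized by this lattice.

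Fortuna and Mezzedimi \cite{FM} proved that $\cM_{2k}$ is of general type for $k\ge220$, and that its Kodaira dimension is non-negative whenever $k$ belongs to
\[
\mathcal K=\{140,146,150,152,154,155,158,160,162\}\cup\{k\ge164 : k\ne169,171,175\}.
\]
They also found $29$ unirational cases, and $k=28$ was treated by Bopp and Hoff \cite{BH}. The strongest unirationality result known to us is due to Fortuna, Hoff and Mezzedimi \cite[Theorem 1.2]{FHM}. It covers $61$ values: all $k\le50$ except $11,35,42,48$, and
\[
k\in\{52,53,54,59,60,61,62,64,68,69,73,79,81,94,97\}.
\]
We add $64$ values to this list and obtain the following.

\begin{theorem}\label{thm:main}
The moduli space $\cM_{2k}$ is unirational for every $k\le109$ and for
\[
k\in\{111,113,114,115,116,117,118,121,124,127,129,131,137,141,145,151\}.
\]
\end{theorem}

In particular there is no single threshold. The space $\cM_{302}$ is unirational, although $\cM_{300}$ and $\cM_{304}$ have non-negative Kodaira dimension. Together with \cite{FM}, the theorem settles the question for all but $32$ values.

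\begin{corollary}\label{cor:main}
Suppose that $k$ is not one of
\begin{gather*}
110,112,119,120,122,123,125,126,128,130,132,133,134,135,136,138,\\
139,142,143,144,147,148,149,153,156,157,159,161,163,169,171,175.
\end{gather*}
Then $\cM_{2k}$ is unirational if and only if $k\notin\mathcal K$.
\end{corollary}

We take from \cite{FHM} the idea of generating the lattice by a polarization and two curves of genus at most one, and of choosing the curves before the surface. We use it in two new settings. In the first, the surface lies in a homogeneous variety, usually one of Mukai's, and the curves may meet in many points. In the second, the surface is a double plane and the curves map to a plane curve of degree nine. A parity argument shows that this reducible curve determines the surface. In \cite{FHM} dominance is checked on examples computed with \emph{Macaulay2}. Here we start from the very general surface of $\cM_{2k}$, and everything is reduced to numerical conditions that can be checked by hand.

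Several ingredients have precedents. Curves on homogeneous varieties are studied through towers of bundles in \cite{CP,PP}. Rational curves are attached to linear sections of the spinor variety in \cite{HT}. Lemma \ref{lem:general} is a simple Noether--Lefschetz statement of the type considered in \cite{Lo}, and our parity argument is a variant of the one for theta characteristics \cite{Mum}. Section \ref{sec:planes} relates some of the spaces $\cM_{2k}$ to moduli of curves with a linear series, as \cite{BH} does for $\cM_{56}$.

The natural complete statement would be Corollary \ref{cor:main} without exceptions. We have not been able to prove or disprove it. In particular, the first $k$ for which $\cM_{2k}$ is not unirational is only known to lie between $110$ and $140$.

Section \ref{sec:strategy} gives a numerical criterion for unirationality by means of homogeneous varieties. Section \ref{sec:data} lists the lattices to which we apply it. Section \ref{sec:planes} treats double planes and completes the proof. We work over $\CC$.

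\section{General strategy}\label{sec:strategy}

Let $T_{2k}=U\oplus E_8^2\oplus\langle2k\rangle$, with $E_8$ negative definite. The irreducible variety $\cM_{2k}$ is the quotient of the period domain of $T_{2k}$ by the stable orthogonal group $\widetilde{\mathrm O}^+(T_{2k})$, see \cite{Do}. A family of K3 surfaces with a primitive embedding of $U\oplus\langle-2k\rangle$ in its N\'eron--Severi lattices induces a morphism to $\cM_{2k}$. At a very general point of $\cM_{2k}$ the embedding is an isomorphism. Composing it with $-1$ or with reflections $s_\delta$ in roots $\delta$ does not change the point, so a given class of positive square may be assumed nef.

\begin{lemma}\label{lem:cover}
If $\cM_{2ks^2}$ is unirational, then so is $\cM_{2k}$.
\end{lemma}
\begin{proof}
The lattice $T_{2k}$ is an overlattice of $T_{2ks^2}$. Hence $\widetilde{\mathrm O}^+(T_{2ks^2})\subseteq\widetilde{\mathrm O}^+(T_{2k})$, which gives a finite surjection $\cM_{2ks^2}\to\cM_{2k}$.
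\end{proof}

We consider lattices $L$ of signature $(1,2)$ and determinant $2k$, with a basis $H,C_1,C_2$ whose intersection matrix is
\begin{equation}\label{eq:lattice}
\begin{pmatrix}2n&a&b\\ a&2g_1-2&m\\ b&m&2g_2-2\end{pmatrix},
\qquad n,a,b,m\ge1,\quad g_1,g_2\in\{0,1\}.
\end{equation}
The \emph{degree} of a class $x$ is $xH$. The form $D(x)=(xH)^2-2nx^2$ is positive definite on $L/\ZZ H$, and we call its minimum $\mu$. Put
\[
D_1=a^2+4n(1-g_1),\quad D_2=b^2+4n(1-g_2),\quad \beta=ab-2nm,
\]
and $D_0=m^2-4(1-g_1)(1-g_2)$. Then
\[
D(xC_1+yC_2)=D_1x^2+2\beta xy+D_2y^2,\qquad 4nk=D_1D_2-\beta^2.
\]
In all our examples $|\beta|\le\min\{D_1,D_2\}$, so that $\mu=\min\{D_1,D_2,D_1+D_2-2|\beta|\}$.

\begin{lemma}\label{lem:genus}
Suppose that for each prime $p\mid k$ one of $D_0,D_1,D_2$ is the square of a unit in $\ZZ_p$. Then $L\cong U\oplus\langle-2k\rangle$.
\end{lemma}
\begin{proof}
The numbers $-D_i$ are determinants of rank two sublattices of $L$. So $L\otimes\ZZ_p$ contains $U$ for $p\mid k$. This is automatic for odd $p\nmid k$. If $k$ is odd, then $L\otimes\ZZ_2$ is $U\oplus\langle2u\rangle$ or $A_2\oplus\langle2u\rangle$ for a unit $u$. The latter contains $U$ as well, because $A_2$ represents $-2u$ over $\ZZ_2$. Thus $L$ is in the genus of $U\oplus\langle-2k\rangle$, which has one class by \cite[Corollary 1.13.3]{Ni}.
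\end{proof}

\subsection{The construction}

In the rest of this section $g_2=0$, unless stated otherwise. To $n$ we attach a homogeneous variety $\Sigma$, an integer $c$ and a range of pairs $(b,m)$:
\begin{equation}\label{eq:ambient}
\begin{array}{c|c|c|l}
n&\Sigma&c&\text{range}\\ \hline
2&\PP^3&4&b\ge3,\ m\le b+2\\
3&Q^3=\LG(2,4)&3&m\le2\lfloor b/2\rfloor+1\\
4&\PP^5&2&m\le b+1\\
6&\OG^+(5,10)&1&b=5,\ m\le5\\
7&\Gr(2,6)&1&m\le\lfloor b/2\rfloor+\lfloor b/4\rfloor+1\\
8&\LG(3,6)&1&m\le2\lfloor b/3\rfloor+1\\
9&G_2/P\subset\Gr(2,7)&1&b\in\{3,4,5,8\},\ m\le\lfloor b/2\rfloor+1,\ g_1=1\text{ if }b=3
\end{array}
\end{equation}
Here $Q^j$ is a smooth quadric of dimension $j$, and $G_2/P$ is the adjoint variety of $G_2$. We write $\cU\subset V\otimes\cO_\Sigma$ for the tautological subbundle. A \emph{K3 section} is a smooth complete intersection of $\dim\Sigma-2$ members of $|\cO_\Sigma(c)|$. It is a K3 surface $(X,H)$ of degree $2n$, and $H^0(\cO_\Sigma(c))\to H^0(X,cH)$ is surjective. The construction has three steps.
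\begin{itemize}
\item[Step 1:] Choose a curve $C_1\subset\Sigma$ of genus $g_1$ and degree $a$, and an effective divisor $Z$ of degree $m$ on it.
\item[Step 2:] Choose a rational curve $C_2\subset\Sigma$ of degree $b$ containing $Z$.
\item[Step 3:] Choose a K3 section containing $C_1\cup C_2$.
\end{itemize}

Put $R=cH-C_1-C_2$ and $r=|RH|$. We use the following numerical conditions.
\begin{itemize}
\item[(N1)] The hypothesis of Lemma \ref{lem:genus} holds.
\item[(N2)] $D_1,D_2\le k+n$ and $\mu>\max\{4n,9\}$.
\item[(N3)] Either $R^2=-4$ and $k>(r-1)^2+1+4n$, or $R^2\ge-2$ and $k>(r-1)^2-\frac12(R^2+2)\mu$. Moreover
\begin{equation}\label{eq:N3}
r<(i+1)t+\sqrt{2n(R^2+2i+2)}
\end{equation}
for all integers $i\ge0$, $t\ge1$ with $(i+2)^2+2R^2\ge\mu$ and $t^2+4n\ge\mu$.
\item[(N4)] Either $m=1$, or $(b,m)$ is in the range given in \eqref{eq:ambient}.
\item[(N5)] If $m\ge2$ and $n\notin\{2,4\}$, then $D_2\nmid2\beta$, and moreover $b\le7$ if $n=3$ and $b<n$ if $n\ge6$. If $g_1=1$ and $n=8$, then $a\in\{7,8\}$ and $a\nmid2m$. If $g_1=1$ and $n=9$, then $a\ge7$.
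\end{itemize}

\begin{proposition}\label{prop:criterion}
If \textup{(N1)--(N5)} hold, then $\cM_{2k}$ is unirational.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Projective models}

Mukai announced that all Brill--Noether general K3 surfaces of genus $7$ to $10$ are K3 sections \cite{Mu02}. The paper \cite{BKM} proves this in Picard rank one and lists the general case as open. We therefore prove what we need, by reversing the argument of \cite{GLT}.

\begin{proposition}\label{prop:mukai}
Let $X$ be a K3 surface with a primitive nef class $H$ of square $2n$, with $n$ as in \eqref{eq:ambient}. If $D(x)>\max\{4n,9\}$ for all $x\in\NS(X)\setminus\ZZ H$, then $(X,H)$ is a K3 section.
\end{proposition}
\begin{proof}
There are no roots of degree $0$ and no isotropic classes of degree $1$, $2$ or $3$. For $n\le4$ the claim thus follows from \cite{SD}. For $n=3$, note that the planes in a singular quadric would cut out plane cubics on $X$.

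Let $n\ge6$ and $g=n+1$, and let $\cF_g$ be the moduli space of quasi-polarized K3 surfaces of genus $g$. It is normal and $\QQ$-factorial. By \cite{BLMM} and Bruinier's formula \cite{Bru}, the dimension of $\Pic(\cF_g)_\QQ$ is $7,7,8,9$ for $g=7,8,9,10$.

Let $G$ be the Grassmannian of $g$-planes in the span of $\Sigma$, and $G\setminus\Delta$ the locus of K3 sections. By the usual incidence correspondence, $\Delta$ is irreducible. A general line in $G$ is a pencil of hyperplane sections of a smooth Fano threefold with $b_2=1$. It has singular members, since its total space has Euler number less than $48$. So $\Delta$ is a hypersurface. Hence $G\setminus\Delta$ is affine and has only constant units.

By \cite[Theorem 0.2 and Corollary 0.3]{Mu88}, the map $G\setminus\Delta\to\cF_g$ is dominant and its fibres are the orbits of $\mathrm{Aut}(\Sigma)$. By Zariski's main theorem, it identifies the affine quotient with an open subset $\cF^\circ\subset\cF_g$. Since $\cF^\circ$ is affine, its complement has pure codimension one. Since the units on $\cF^\circ$ are constant, the components of the complement are linearly independent in $\Pic(\cF_g)_\QQ$. So there are at most $7,7,8,9$ components.

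Consider the Noether--Lefschetz divisors of the lattices $\langle H,x\rangle$, where $(xH,x^2)$ is $(0,-2)$ or one of the following pairs:
\[
\begin{array}{ll}
g=7:\ (1,0),\dots,(4,0),(5,2),(6,2); & g=8:\ (1,0),\dots,(4,0),(6,2),(7,2);\\
g=9:\ (1,0),\dots,(5,0),(6,2),(7,2); & g=10:\ (1,0),\dots,(5,0),(7,2),(8,2),(9,4).
\end{array}
\]
These are $7,7,8,9$ distinct divisors, and $0<D(x)\le4n$ in each case. It suffices to show that they miss $\cF^\circ$, for then they make up its complement. This is clear for $(0,-2)$.

In the other cases $\chi(x)\chi(H-x)>g$. So every smooth curve in $|H|$ carries a line bundle with $h^0h^1>g$. If such a divisor met $\cF^\circ$, its preimage would be a divisor in $G\setminus\Delta$, and would meet a very general line of $G$. The base curve of that pencil is smooth and lies on a K3 section of Picard rank one. By \cite{La}, all its line bundles satisfy $h^0h^1\le g$, a contradiction.
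\end{proof}

In the next two lemmas, $X$ is a K3 surface with $\NS(X)=L$ and $H$ ample, and any $n,g_1,g_2$ are allowed. Let $x$ be a class of degree $d$ and $\delta$ a root of degree $t$, and put $j=x\delta$. Half the Gram determinant of $H,x,\delta$ is
\[
\Phi(x,\delta)=d^2+dtj-nj^2-\tfrac12x^2(t^2+4n).
\]
It is at least $k$ if the three classes are linearly independent.

\begin{lemma}\label{lem:curves}
Let $C\in L$ be primitive modulo $H$, of degree $d>0$, with $C^2=-2\epsilon$, $\epsilon\in\{0,1\}$. Suppose that $D(C)\le k+n$.
\begin{enumerate}
\item $C$ is the class of a smooth rational curve or of an elliptic pencil.
\item Suppose that $\mu>4n$ and that $A=cH-C$ has $A^2\ge0$. Suppose also that either $c=1$ and $n\le9$, or $c=n=3$, $\epsilon=1$ and $d\le7$. Then $|A|$ is base point free and $H^1(X,A)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sublattice $N=\langle H,C\rangle$ is primitive, and $D\ge D(C)$ on $N\setminus\ZZ H$.

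(1) Otherwise there is a $(-2)$-curve $\delta\ne C$ with $j=C\delta<0$, and it has degree $0<t<d$. Then $\Phi(C,\delta)<D(C)-n\le k$, so $\delta\in N$. If $\epsilon=1$ we have $0<D(\delta)<D(C)$. If $\epsilon=0$ we have $0<D(s_\delta C)<D(C)$. Both are impossible.

(2) Suppose that $A\delta<0$ for a $(-2)$-curve $\delta$, that is, $j\ge ct+1$. From $A^2\ge0$ we get $d\le cn-\epsilon/c$. Hence $j(nj-dt)\ge2n+\epsilon t^2$, and
\[
\Phi(C,\delta)=D(C)+\epsilon t^2-j(nj-dt)\le D(C)-2n<k.
\]
So $s_\delta A$ lies in $N$. As $D(s_\delta A)<D(A)=D(C)$, this primitive class equals $H$. But $A^2\ne2n$ under our hypotheses. Thus $A$ is nef and primitive, and $H^1(X,A)=0$.

If $|A|$ has base points, then by \cite{SD} we have $A=hF+\delta$, with $F$ elliptic and $h=A^2/2+1\ge2$. Taking degrees gives $FH\le(n+1)/2$ if $c=1$, and $FH=1$ if $c=3$. Then $D(F)\le4n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:vanishing}
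If a primitive class $R\in L$ satisfies \textup{(N3)}, then $H^1(X,R)=0$.
\end{lemma}
\begin{proof}
Suppose not. Since $\chi(R)\ge0$, we may assume after a change of sign that $R$ is effective. If $R\delta=-1$ for a $(-2)$-curve $\delta$, then $s_\delta R=R-\delta$ has the same $h^0$ and $h^1$ as $R$, and smaller degree. We repeat this as long as possible. Primitive nef classes and $(-2)$-curves have $h^1=0$. So we arrive at a primitive class $Y+\delta$ of square $R^2$ and degree at most $r$, where $Y$ is non-zero and effective, $\delta$ is a $(-2)$-curve, and $(Y+\delta)\delta\le-2$. With $d=YH$ and $t=\delta H$ we have
\[
Y\delta=-i\le0,\qquad Y^2=R^2+2i+2,\qquad d,t\ge1,\qquad d+t\le r,
\]
and $t^2+4n=D(\delta)\ge\mu$.

If $R^2=-4$, then $\Phi(Y,\delta)\le d^2+t^2+4n\le(r-1)^2+1+4n$. If $R^2\ge-2$, then $\Phi(Y,\delta)\le(r-1)^2-\frac12(R^2+2)\mu$. In both cases $\Phi(Y,\delta)<k$. The classes $Y$ and $\delta$ are independent, so $H$ lies in their rational span. This gives
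\[
\mu\le-\det\langle Y,\delta\rangle=i^2+2Y^2=(i+2)^2+2R^2.
\]
In particular $Y^2\ge0$. The Hodge index theorem applied to $s_\delta Y$ now gives $d-it\ge\sqrt{2nY^2}$, which contradicts \eqref{eq:N3}.
\end{proof}

Assume (N1) and (N2). Consider the triples $(X,C_1,C_2)$, where $X$ is a K3 section, $C_1,C_2\subset X$ are smooth curves, and $H,C_1,C_2$ span a primitive sublattice with matrix \eqref{eq:lattice}. By Lemma \ref{lem:genus}, Proposition \ref{prop:mukai} and Lemma \ref{lem:curves}, some irreducible component $I$ of the space of such triples dominates $\cM_{2k}$. \emph{From now on $(X,C_1,C_2)$ is a very general point of $I$, and $Z$ is the scheme $C_1\cap C_2$.} Thus $\NS(X)=L$. If $C_1$ is elliptic, it is general in its pencil.

\begin{lemma}\label{lem:general}
Let $\{C,C'\}=\{C_1,C_2\}$ and $N=\langle H,C\rangle$. Suppose that $|cH-C|$ is base point free, that $H^1(X,cH-C)=0$, and that the orthogonal projection of $2C'$ to $N_\QQ$ is not in $N$. Then the very general K3 section containing $C$ has N\'eron--Severi lattice $N$. Moreover, every small deformation of $C$ in $\Sigma$ occurs in a triple of $I$.
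\end{lemma}
\begin{proof}
The K3 sections containing $C$ form an open subset $S$ of a Grassmannian. By specialization to $X$, the geometric generic one has N\'eron--Severi lattice $N$ or $L$. Suppose it is $L$. The Galois group fixes $N$, and by the last hypothesis it cannot act by $-1$ on $N^\perp$. So the generic section has Picard rank $3$ over $\CC(S)$.

On the other hand, $C$ is cut out set-theoretically by forms of degree $c$. Hence $\{(X',x):x\in X'\setminus C\}$ is open in a Grassmann bundle over $\Sigma\setminus C$. Its Picard group is generated by $H$ and a class pulled back from $S$. So the generic section has Picard rank at most $2$. This contradiction proves the first claim.

Since $H^1(X,cH-C)=0$, the space of pairs consisting of a K3 section and a curve on it is, near $(X,C)$, a Grassmann bundle over the reduced Hilbert scheme of $\Sigma$. The locus where the class of $C'$ stays algebraic is locally defined by one holomorphic equation. By the first claim, this equation is not identically zero on the fibre over $[C]$. So the locus maps onto a neighbourhood of $[C]$. The curve $C'$ deforms along it because $H^1(X,C')=0$. The resulting triples lie in $I$, as our point lies on no other component.
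\end{proof}

\begin{corollary}\label{cor:general}
Assume also \textup{(N5)}.
\begin{enumerate}
\item If $m\ge2$ and $n\notin\{2,4\}$, then $C_2$ is a general rational curve of degree $b$ in $\Sigma$.
\item If $g_1=1$ and $n=8$, then $\cU|_{C_1}$ is stable.
\end{enumerate}
\end{corollary}
\begin{proof}
In the projection of $C_1$ to $\langle H,C_2\rangle_\QQ$, the coefficient of $C_2$ is $\beta/D_2$. If $g_1=1$, the coefficient of $H$ in the projection of $C_2$ to $\langle H,C_1\rangle_\QQ$ is $m/a$. So Lemmas \ref{lem:curves} and \ref{lem:general} apply in both cases. This gives (1), since the space of maps $\PP^1\to\Sigma$ of given degree is irreducible \cite{KP}.

For (2), take a K3 section $X'\supset C_1$ with $\NS(X')=\langle H,C_1\rangle$. Every line bundle on the generic fibre of the pencil $|C_1|$ on $X'$ has degree divisible by $a$. A destabilizing subbundle of $\cU$ on this fibre has degree in $(-a,0]$. It thus has degree $0$, and is a constant subbundle of $V\otimes\cO$. The Lagrangians containing a fixed vector form a quadric in $\PP^4$, whereas the general fibre spans a $\PP^{a-1}$. So $\cU$ is semistable on the general fibre, and it is stable as $3\nmid a$. Stability is therefore a non-empty open condition on $I$.
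\end{proof}

\subsection{Unirationality}

We say that an object attached to our very general triple can be \emph{constructed} if it is a member of a family over an irreducible unirational base, taken from a countable list of families depending only on $L$. It suffices to construct $(X,C_1,C_2)$. Indeed, countably many unirational varieties then cover the very general point of $\cM_{2k}$, so one of them dominates.

We build the families by repeating three operations. We may shrink the base around our member. We may choose a point of a fixed unirational variety. Finally, we may make a \emph{linear choice}: we choose a section of a vector bundle on a curve or finite scheme, or of a torsor under such a bundle, provided that $H^1$ of the bundle vanishes at our member. By cohomology and base change, this replaces the base by an affine bundle over it.

A curve of genus one with at most nine line bundles can be constructed, since $\cM_{1,10}$ is rational \cite{Be}. We always choose first all the line bundles needed later. In this section there are at most five of them. We use freely the standard facts on vector bundles on elliptic curves \cite{At}.

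We also need the flag variety $\mathrm{Fl}$ of $G_2$. It is the $\PP^1$-bundle of lines $\ell\subset\cU$ over $G_2/P$. The map $(\ell,\cU)\mapsto\ell$ makes it the $\PP^1$-bundle of lines $\cU/\ell\subset\cN$ over $Q^5$. Here $\cN\subset\ell^\perp/\ell$ is the Cayley bundle, of rank $2$ and determinant $\ell$, see \cite{Ot}.

\subsection*{Step 1}

\begin{lemma}\label{lem:quadric}
Any map $f$ from a curve $E$ of genus one to a projective space, to $Q^3$ or to $Q^5$ can be constructed.
\end{lemma}
\begin{proof}
A map to a projective space is given by sections of a line bundle. This includes the conic $Q^1\cong\PP^1$. For $Q^j$ with $j=3,5$, use the rational group $\mathrm{SO}_{j+2}$ to arrange that
\[
Q^j=\{x_0x_\infty=\phi(x_1,\dots,x_j)\}
\]
and that $f(E)$ contains the point $o$ where only $x_\infty$ is non-zero. Let $P=f^{-1}(o)$. It is a non-zero effective divisor, with equation $\pi$. On $E$ we have $x_i=\pi y_i$ for $1\le i\le j$, and $x_0=\pi^2\tau$, where $\tau x_\infty=\phi(y)$. The sections $\tau,y_1,\dots,y_j$ have no common zero.

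If $\tau=0$, then $y$ is a map to $Q^{j-2}$, which is constructed by induction. Then $x_\infty$ is a linear choice.

If $\tau\ne0$, let $T$ be its divisor. Then $y\in H^0(\cO_E(P+T))^j$, and $y|_T$ is isotropic and nowhere zero. After choosing $P$ and $T$, the possible $y|_T$ form the Weil restriction along $T$ of the smooth rational variety $\{\phi=0\}\setminus\{0\}$. It is smooth over the base with irreducible fibres, and it is birational to a vector bundle. Lifting $y|_T$ to $y$ is a linear choice, as $H^1(\cO_E(P))=0$. Finally $x_\infty=\phi(y)/\tau$.
\end{proof}

\begin{lemma}\label{lem:section}
Suppose that a curve $E$ of genus one and a rank two bundle $\cN$ on it have been constructed, using at most eight line bundles. Then any line subbundle $\ell\subset\cN$ with $\deg(\cN/\ell)>\deg\ell$ can be constructed.
\end{lemma}
\begin{proof}
Let $W$ be the base of the family. Such subbundles are unobstructed, so the space of them is smooth over $W$. The component through our member therefore dominates $W$.

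Suppose that $0\to\ell\to\cN\to\cN/\ell\to0$ does not split at the general point of this component. Then $H^1(\ell^*\otimes\cN)=0$ there. So the component is birational to a projective bundle over the relative Picard variety. The latter is unirational, as it amounts to one more line bundle.

Otherwise $\cN$ is generically unstable, and $\ell$ is a complement to its maximal destabilizing subbundle. These complements form an affine space over $\CC(W)$.
\end{proof}

\begin{lemma}\label{lem:step1}
Under \textup{(N5)}, the pair $(C_1,Z)$ can be constructed.
\end{lemma}
\begin{proof}
The divisor $Z$ is a linear choice, so we only consider $C_1$. The space of maps $\PP^1\to\Sigma$ of given degree is irreducible and rational \cite{KP}. So let $C_1$ be elliptic. The cases $n\le4$ are Lemma \ref{lem:quadric}. We do not use elliptic curves for $n=6$, and we exclude that case from this lemma and from Proposition \ref{prop:criterion}.

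Let $n=7$ or $9$. By Riemann--Roch, $\cU|_{C_1}$ has a line subbundle $\ell$ of degree $-e$ with $e\le a/2+1$. It gives a map to $\PP^5$ or to $Q^5$, which can be constructed. For $n=7$, the inclusion $\cU/\ell\to V/\ell$ is a linear choice, because $V/\ell$ is globally generated and $\deg(\cU/\ell)<0$. For $n=9$, Lemma \ref{lem:section} applies to $\cU/\ell\subset\cN$, because the difference of degrees is $2a-3e>0$.

Let $n=8$, so that $\cU|_{C_1}$ is stable of degree $-a\in\{-7,-8\}$. It has a quotient line bundle $\ell_3$ of degree $6-a$. Indeed, for $a=8$ there is a non-zero map $\cU\to\ell_3$, which is surjective by stability. For $a=7$ the bundle $\cU^*\otimes\ell_3$ is stable of slope $4/3$, hence globally generated.

The kernel $\cU_2$ has degree $-6$, and its line subbundles have degree at most $-3$. So it is semistable, and it has a line subbundle $\ell_1$ such that $\ell_1$ and $\ell_2=\cU_2/\ell_1$ have degree $-3$. The map $\ell_1\to V\otimes\cO$ is a linear choice. So is $\ell_2\to\ell_1^\perp/\ell_1$. To see this, note that $\ell_1^\perp/\ell_1$ is an extension of $(\cU/\ell_1)^*$ by $\cU/\ell_1$. We have $H^1(\ell_2^*\otimes\cU)=0$ by stability, and $\ell_2^*\otimes(\cU/\ell_1)^*$ is an extension of line bundles of positive degree. Finally, Lemma \ref{lem:section} applies to $\ell_3\subset\cU_2^\perp/\cU_2$.
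\end{proof}

\subsection*{Step 2}

Let $f\colon\PP^1\to\Sigma$ parametrize $C_2$, with $Z\subset\mathbb A^1$. The inclusion $Z\subset\mathbb A^1$ is a function on $Z$, hence a linear choice. By Corollary \ref{cor:general}, the next lemma applies to $f$.

\begin{lemma}\label{lem:step2}
Let $f\colon\PP^1\to\Sigma$ be an embedding of degree $b$, and let $Z\subset\PP^1$ be an effective divisor of degree $m$ satisfying \textup{(N4)}. If $m\ge2$ and $n\notin\{2,4\}$, assume that $f$ is general. If $(n,b,m)=(9,3,2)$, assume that $Z$ is a general member of a base point free pencil. If $(Z,f|_Z)$ can be constructed, then so can $f$.
\end{lemma}
\begin{proof}
By homogeneity, evaluation at a point is a Zariski locally trivial fibration from the space of maps to $\Sigma$. Its fibre is therefore irreducible and unirational. This settles $m=1$, so let $m\ge2$.

We omit $f^*$ from the notation. Write $T_\Sigma=\mathfrak g/\mathfrak p$, and let $\mathfrak l$ be the Levi quotient of the bundle $\mathfrak p$. On $\PP^1$ the maps $H^0(T_\Sigma)\to H^1(\mathfrak p)\to H^1(\mathfrak l)$ are surjective. So for general $f$ the bundle $\cU$ is balanced, that is, the degrees of its summands differ by at most one. For $\Gr(2,6)$ the same holds for $V/\cU$. Put
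\[
V'=\ker\big(V\otimes\cO\to(V/\cU)|_Z\big).
\]
This bundle depends only on $(Z,f|_Z)$. It is an extension of $(V/\cU)(-m)$ by $\cU$.

\emph{Projective spaces and $\Gr(2,6)$.} The map $\cU\to V'$ is a linear choice as soon as $H^1(T_\Sigma(-m))=0$. For $\Gr(2,6)$, all summands of $T_\Sigma$ have degree at least $\lfloor b/2\rfloor+\lfloor b/4\rfloor$. For a projective space they have degree at least $b$, and at least $b+1$ if the curve is non-degenerate. A smooth rational curve of degree at least $3$ in $\PP^3$ is non-degenerate. So (N4) gives the vanishing.

\emph{The varieties $\LG(s,2s)$, $s=2,3$.} Write $\cU=\bigoplus\cO(-e_i)$, with inclusions $u_i\colon\cO(-e_i)\to V'$. The symplectic form on $V'$ is perfect, with values in $\cO(-m)$. Given $u_1,\dots,u_{i-1}$, let $K_i\subset V'$ be their orthogonal. Then $u_i$ is a section of $K_i(e_i)$, and
\[
0\to\cU(e_i)\to K_i(e_i)\to\textstyle\bigoplus_{j\ge i}\cO(e_i+e_j-m)\to0 .
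\]
Since $\cU$ is balanced and $2\lfloor b/s\rfloor\ge m-1$, each $u_i$ is a linear choice.

\emph{The spinor variety.} By choosing further points of $\PP^1$ and their images, we may assume $m=5$. We have $\cU=\cO(-2)^5$ and $T_\Sigma=\cO(4)^5$. On the open set of maps with this splitting, $(Z,f)\mapsto(Z,f|_Z)$ is \'etale. It is also injective, because $H^0(V'(2))=H^0(\cU(2))$. So it is an open immersion, and $f$ is a regular function of $(Z,f|_Z)$.

\emph{The variety $G_2/P$.} Put $e=\lfloor b/2\rfloor$, and consider the maps $\PP^1\to\mathrm{Fl}$ with $\deg\ell=-e$ and $\deg\cU=-b$. They form an irreducible variety \cite{KP}. On these curves, the relative tangent bundles of $\mathrm{Fl}$ over $\Sigma$ and over $Q^5$ have degrees $2e-b\ge-1$ and $2b-3e\ge e$. So this variety dominates the corresponding spaces of maps to $\Sigma$ and to $Q^5$. Hence $f$ has a general lift, whose projection $u\colon\PP^1\to Q^5$ is a general map of degree $e$.

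Suppose that $e=2$ or $4$. Then $u^*T_{Q^5}=\cO(e)^5$, since this holds for a conic and its double covers. The lift $Z\to\mathrm{Fl}$ is a linear choice. By choosing further points and their images in $Q^5$, we enlarge $Z$ to a divisor $Z'$ of degree $e+1$. On the open set of maps with the above splitting, $(Z',u)\mapsto(Z',u|_{Z'})$ is \'etale. If $Z'=\sum z_i$ is reduced and $u(z_i)=[v_i]$, then
\[
u=\sum_i\frac{\lambda_iv_i}{z-z_i},\qquad\text{where}\quad\sum_{j\ne i}\frac{\lambda_j(v_i,v_j)}{z_i-z_j}=0\ \text{ for all } i,
\]
and these equations ensure that $u$ maps to $Q^5$. They are linear in the $\lambda_j$, so the general fibre of our \'etale map is a single point. The map is therefore an open immersion, and $u$ is constructed.

Suppose that $e=1$, so that $Z=z_1+z_2$ with $z_2$ general. Choose $v_1\in\cU_{z_1}$, then $v_2\in\cU_{z_2}\cap v_1^\perp$, and put $u=v_1/(z-z_1)+v_2/(z-z_2)$. The vector $v_2$ ranges over a vector bundle on the base, provided that $v_1\not\perp\cU_{z_2}$ at our member. If this failed, $\cU_z$ would be orthogonal to the line $u(\PP^1)$ for all $z$. But $\cU_z/\ell_z$ is a general line in $\cN_{u(z)}$, and a general line of $Q^5$ through $u(z)$ is not orthogonal to $\cN_{u(z)}$.

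In both cases it remains to choose $\cU/\ell=\cO(e-b)\to u^*\cN$ with prescribed image over $Z$. This is a section of an extension of $\cO(2b-3e-m)$ by $\cO$. It is a linear choice, since $2b-3e\ge e\ge m-1$.
\end{proof}

\subsection*{Step 3}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
We have constructed $(C_1,Z,C_2)$. Gluing the two curves along $Z$ gives a flat family of curves $\Gamma$ mapping to $\Sigma$. By Lemma \ref{lem:vanishing}, the restriction
\[
H^0(\cO_\Sigma(c))\to H^0(\cO_\Gamma(c))
\]
is surjective at our member. By semicontinuity, its kernels form a vector bundle near that member. The K3 sections containing the curves form an open subset of an associated Grassmann bundle, and $X$ is one of them. Intersection numbers and primitivity are constant in a connected family of K3 surfaces. Thus $(X,C_1,C_2)$ is constructed.
\end{proof}

\subsection{Two variants}\label{sub:variants}

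Three lattices in Section \ref{sec:data} satisfy (N1) and (N2) but need a modified construction.

\begin{lemma}\label{lem:87}
The space $\cM_{2k}$ is unirational for $k=87$.
\end{lemma}
\begin{proof}
Here $C_1\subset Q^3$ is an elliptic curve of degree $9$, and $C_2$ is a line meeting it in two distinct points $p,q$. Only (N4) fails. We follow the proof of Lemma \ref{lem:quadric} with $o=p$. Then $P=p$. Also $\tau\ne0$, since a hyperplane section of $X$ has degree $6$. The line $C_2$ lies in the tangent hyperplane $\{x_0=0\}$, so $T=q+T'$ with $T'$ effective. We choose $q$ and $T'$ in place of $T$. Then the line through $p$ and $q$ lies in $Q^3$ for every member of the family. Step 3 is unchanged.
\end{proof}

\begin{lemma}\label{lem:93}
The space $\cM_{2k}$ is unirational for $k=93$ and $k=95$.
\end{lemma}
\begin{proof}
Here $n=6$, the curves $C_1,C_2$ are rational quintics, and $m=1$ or $3$. Condition (N3) fails. By Lemma \ref{lem:curves}, each $|H-C_i|$ is an elliptic pencil. Since $D_2\nmid2\beta$, the curve $C_2$ is general by Lemma \ref{lem:general}.

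Take a general $E\in|H-C_1|$. Then $C_1+E=\Sigma\cap\Lambda$ with $\Lambda\cong\PP^6$. We have $C_2\cap\Lambda=Z+Z_E$, where $Z_E\subset E\setminus C_1$ has degree $5-m$. The equation $(12-m)q\sim Z_E+H|_E$ has $(12-m)^2>7=EC_1$ solutions $q\in E$. Take one outside $C_1$. The span of $C_1$ is a $\PP^5$ meeting $X$ only in $C_1$, so $\Lambda$ is spanned by $C_1$ and $q$.

Now construct $C_1$, $Z$ and a point $q\in\Sigma$. They determine $\Lambda$, the residual curve $E$ and the line bundle $\cO_E(Z_E)$. Then $Z_E$ is a linear choice. Lemma \ref{lem:step2}, applied to the divisor $Z+Z_E$ of degree $5$, constructs $C_2$. For every member of the family, $C_2$ meets $\Lambda$ in length at least $5$. So near our member $\Lambda$ and $C_2$ span a $\PP^7$, which cuts out the K3 section.
\end{proof}

\section{Numerical data}\label{sec:data}

\subsection{Case 1: Two rational curves}

Table \ref{table:rr} lists lattices with $g_1=g_2=0$. All of them have $R^2=-4$, except for $k=93,95$. In each row other than $k=106,113,137$, one of $D_1,D_2$ is a perfect square prime to $k$, which gives (N1). For these three rows we use
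\[
17\equiv1\ (\mathrm{mod}\ 8),\quad17\equiv21^2\ (\mathrm{mod}\ 53),\quad41\equiv43^2\ (\mathrm{mod}\ 113),\quad28\equiv24^2\ (\mathrm{mod}\ 137).
\]

\begin{table}[H]
\centering\small
$\begin{array}{|r|rrrr|rrr|rr|}
\hline
k&n&a&b&m&D_1&D_2&\beta&\mu&r\\ \hline\hline
78&6&5&5&4&49&49&-23&49&2\\
85&6&6&5&5&60&49&-30&49&1\\
89&7&4&6&3&44&64&-18&44&4\\
91&8&2&7&1&36&81&-2&36&7\\
93&6&5&5&1&49&49&13&49&2\\
95&6&5&5&3&49&49&-11&49&2\\
100&8&3&7&2&41&81&-11&41&6\\
105&7&6&6&5&64&64&-34&60&2\\
106&2&3&7&8&17&57&-11&17&6\\
109&8&4&7&3&48&81&-20&48&5\\
111&9&2&8&1&40&100&-2&40&8\\
113&4&5&6&6&41&52&-18&41&5\\
118&8&5&7&4&57&81&-29&57&4\\
121&9&3&8&2&45&100&-12&45&7\\
127&8&6&7&5&68&81&-38&68&3\\
131&9&4&8&3&52&100&-22&52&6\\
137&3&4&7&6&28&61&-8&28&7\\
141&9&5&8&4&61&100&-32&61&5\\
151&9&6&8&5&72&100&-42&72&4\\ \hline
\end{array}$
\medskip
\caption{Lattices in Case 1}\label{table:rr}
\end{table}

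\begin{example}[$k=151$]
The curves are a rational sextic and a rational octic in $G_2/P$, meeting in five points. The sextic depends on $20$ parameters, and the five points on it on $5$. Their position in $\PP^1$ has $2$ moduli, and their lifts to $\mathrm{Fl}$ add $5$ parameters. These data determine a rational quartic in $Q^5$, then the octic, and then the K3 section. The octic has a pencil of lifts, and $\dim G_2=14$. The count is $20+5+2+5-1-14=17$, as it should be.
\end{example}

\subsection{Case 2: An elliptic and a rational curve}

Table \ref{table:er} lists lattices with $g_1=1$ and $g_2=0$; none has $n=6$. Here $D_0=m^2$ and $D_1=a^2$, so (N1) only has to be checked at the primes dividing $\gcd(a,m)$. These are $p=5,2,3$ for $k=75,80,108$. In these rows $D_2=24,41,52$ is the square of a unit in $\ZZ_p$.

\begin{table}[H]
\centering\small
$\begin{array}{|r|rrrr|rrr|rrr|}
\hline
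k&n&a&b&m&D_1&D_2&\beta&\mu&r&R^2\\ \hline\hline
35&7&6&1&1&36&29&-8&29&7&0\\
42&3&5&4&1&25&28&14&25&9&0\\
48&8&7&1&1&49&33&-9&33&8&0\\
51&3&6&3&1&36&21&12&21&9&0\\
55&8&7&2&1&49&36&-2&36&7&-2\\
56&7&7&2&1&49&32&0&32&5&-4\\
57&3&5&4&4&25&28&-4&25&9&6\\
58&2&4&5&3&16&33&8&16&7&-4\\
63&7&7&3&2&49&37&-7&37&4&-4\\
65&7&8&1&1&64&29&-6&29&5&-4\\
66&2&4&5&5&16&33&0&16&7&0\\
67&2&5&4&3&25&24&8&24&7&-4\\
70&7&7&4&3&49&44&-14&44&3&-4\\
71&9&8&2&1&64&40&-2&40&8&-2\\
72&8&8&2&1&64&36&0&36&6&-4\\
74&4&5&7&7&25&65&-21&25&4&-4\\
75&2&5&4&5&25&24&0&24&7&0\\
76&4&7&3&3&49&25&-3&25&6&-4\\
77&7&7&5&4&49&53&-21&49&2&-4\\
80&8&8&3&2&64&41&-8&41&5&-4\\
82&8&7&5&3&49&57&-13&49&4&-4\\
83&9&7&5&2&49&61&-1&49&6&-4\\
84&7&7&6&5&49&64&-28&49&1&-4\\
86&4&6&5&5&36&41&-10&36&5&-4\\
87&3&9&1&2&81&13&-3&13&8&-4\\
88&8&8&4&3&64&48&-16&48&4&-4\\
90&9&9&2&1&81&40&0&40&7&-4\\
92&4&6&6&7&36&52&-20&36&4&-4\\
99&9&9&3&2&81&45&-9&45&6&-4\\
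101&9&10&1&1&100&37&-8&37&7&-4\\
102&2&5&5&7&25&33&-3&25&6&-4\\
103&9&8&5&3&64&61&-14&61&5&-4\\
104&8&8&6&5&64&68&-32&64&2&-4\\
108&9&9&4&3&81&52&-18&52&5&-4\\
114&3&7&4&5&49&28&-2&28&7&-4\\ \hline
\end{array}$
\medskip
\caption{Lattices in Case 2}\label{table:er}
\end{table}

\subsection{The remaining conditions}

Conditions (N2), (N4), (N5) and the first part of (N3) can be read off the tables. The only failures are those treated in Section \ref{sub:variants}.

It remains to check \eqref{eq:N3}. Except for $k=57,66$, the inequality $(i+2)^2+2R^2\ge\mu$ forces $i\ge3$. The right side of \eqref{eq:N3} is then at least $4+\sqrt{2n(R^2+8)}$. This exceeds $7$ in all cases. It exceeds $8$ if $n\ge3$, and it exceeds $9$ if $n\ge3$ and $R^2\ge0$. So it exceeds $r$ in every row. For $k=57$ and $66$ we have $i\ge2$, and the bounds are $3+\sqrt{72}>9$ and $3+\sqrt{24}>7$.

Thus $\cM_{2k}$ is unirational for the $54$ values in Tables \ref{table:rr} and \ref{table:er}.

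\section{Construction of double planes}\label{sec:planes}

We now take $n=1$ and $a+b=9$ in \eqref{eq:lattice}. Put $\Gamma=C_1+C_2$, and let $\gamma=g_1+g_2+m-1$ be its arithmetic genus. We use the lattices in Table \ref{table:plane}.

\begin{table}[H]
\centering\small
$\begin{array}{|r|rrrrr|rrr|r|}
\hline
k&g_1&g_2&a&b&m&D_1&D_2&\beta&\gamma\\ \hline\hline
98&1&0&7&2&7&49&8&0&7\\
107&1&0&4&5&7&16&29&6&7\\
116&1&0&5&4&7&25&20&6&7\\
129&0&0&3&6&8&13&40&2&7\\ \hline
96&1&1&4&5&8&16&25&4&9\\
115&1&0&4&5&9&16&29&2&9\\
117&1&0&6&3&9&36&13&0&9\\
124&1&0&5&4&9&25&20&2&9\\
145&0&0&4&5&10&20&29&0&9\\ \hline
\end{array}$
\medskip
\caption{Lattices for double planes}\label{table:plane}
\end{table}

They satisfy (N1). Besides the perfect squares among the $D_i$, one uses that $8$ is a square modulo $7$, that $13$ is a square modulo $3$ and $43$, that $29$ is a square modulo $5$, and that $20$ is a square modulo $29$. In each row $\mu\ge8$, and $D$ does not represent $9$.

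Let $X$ have $\NS(X)=L$, with $H$ nef. Since $D$ does not represent $1$ or $4$, the class $H$ is ample and base point free. So $X$ is a double plane $w^2=f$, with involution $\iota$. Its ramification curve $B=\{w=0\}$ is a smooth plane sextic. By Lemma \ref{lem:curves}, we may take $C_1,C_2$ to be smooth curves. We have $\iota^*x=(xH)H-x$, so $\iota(C_i)\ne C_j$ for all $i,j$. Hence $\Gamma$ maps birationally onto a reduced plane curve $\overline\Gamma$ of degree $9$.

\begin{lemma}\label{lem:theta}
The line bundle $\vartheta=\cO_B(6H-\Gamma)$ has no non-zero sections.
\end{lemma}
\begin{proof}
We first show that $h^0(\vartheta)$ is even. Put $M=3H-\Gamma$. Then $M^2=2\gamma-38$, and $6H-\Gamma=-\iota^*M$ has degree $3$. There are no curves of degree $1$ on $X$, as they would have $D=5$. So an effective divisor of degree $3$ is integral, and has square at least $-2$. Thus neither $M$ nor $-M$ is effective, and $h^1(M)=17-\gamma$ is even. Moreover
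\[
H^0(\vartheta)=\ker\big(w\colon H^1(M)\to H^1(-\iota^*M)\big).
\]
By Serre duality, this is the radical of the bilinear form
\[
\langle x,y\rangle=w\cdot x\cup\iota^*y\in H^2(\cO_X)
\]
on $H^1(M)$. Here the norm identifies $M\otimes\iota^*M$ with the pull-back of $\cO_{\PP^2}(-3)$. The involution acts by $-1$ on $w$ and on $H^2(\cO_X)$, and classes of degree one anticommute. Therefore
\[
-\langle x,y\rangle=\iota^*\langle x,y\rangle=-w\cdot\iota^*x\cup y=\langle y,x\rangle .
\]
The form is alternating, so its radical has even dimension.

Now suppose that $s_0,s_1$ are independent sections of $\vartheta$. Since $\iota$ is the identity on $B$, we have $\vartheta^2=\cO_B(3)$. So $s_is_j$ is the restriction of a cubic form $q_{ij}$, and $q_{01}^2-q_{00}q_{11}=\lambda f$ for a constant $\lambda$.

If $\lambda\ne0$, we may assume $\lambda=1$. Then $\{q_{00}=0,\ w=q_{01}\}$ is a divisor on $X$ isomorphic to a plane cubic. Its class has degree $3$ and square $0$, so $D=9$.

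If $\lambda=0$, then $q_{ij}=hu_iu_j$ with linear forms $h,u_0,u_1$. The line $\{h=0\}$ cuts an even divisor on $B$. So it splits in $X$ into two curves of degree $1$. Both cases are impossible.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $X'=\{w'^2=f'\}$ be another smooth double sextic. Any embedding $\Gamma\hookrightarrow X'$ over $\PP^2$ extends to an isomorphism $X\cong X'$ over $\PP^2$.
\end{proposition}
\begin{proof}
We claim that $ww'\in H^0(\cO_\Gamma(6))$ descends to $\overline\Gamma$. Let $A$ be a local ring of $\overline\Gamma$, and $A'\supseteq A$ the corresponding semilocal ring of $\Gamma$. We may assume $A'\ne A$. We have $A'=A+Aw=A+Aw'$. So $w'=\alpha+\eta w$ with $\alpha,\eta\in A$, and $\eta$ is a unit by Nakayama's lemma. Since $w^2$ and $w'^2$ lie in $A$, so does $2\alpha\eta w$. Hence $ww'=\alpha w+\eta w^2\in A$.

Thus $ww'$ is the restriction of a sextic form $f''$. It vanishes on the scheme $\Gamma\cap B$, so it gives a section of $\vartheta$. By Lemma \ref{lem:theta}, $f''=\lambda f$ for a constant $\lambda$. Hence $w'=\lambda w$ on $\Gamma$. Then $f'=\lambda^2f$ on $\overline\Gamma$, and so on $\PP^2$, because $\deg\overline\Gamma>6$.
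\end{proof}

\begin{proposition}\label{prop:plane}
The space $\cM_{2k}$ is unirational for each $k$ in Table \ref{table:plane}.
\end{proposition}
\begin{proof}
Put $F=\Gamma-H$, a class of degree $7$. If $\gamma=7$, then $F^2=-4$ and $F$ satisfies (N3). Indeed $k>41$, and $\mu\ge8$ forces $i,t\ge2$ in \eqref{eq:N3}. If $\gamma=9$, then $F^2=0$, and $|F|$ is an elliptic pencil by Lemma \ref{lem:curves}. In both cases $H^1(X,-F)=0$. So the map $\Gamma\to\PP^2$ is given by the complete linear system of $H|_\Gamma$.

Let $\cI$ be the moduli stack of quadruples $(X,H,C_1,C_2)$. We restrict to an irreducible open substack that dominates $\cM_{2k}$, on which $X$ is a smooth double plane and $H^0(\vartheta)=H^1(X,-F)=0$. It has dimension $17+g_1+g_2$. The proof of Proposition \ref{prop:unique} applies to all its members. So any isomorphism between the pairs $(\Gamma,H|_\Gamma)$ of two members, respecting the components, extends uniquely to the surfaces.

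The curve $\Gamma$ is obtained by gluing $C_1$ and $C_2$ along a subscheme $Z\subset C_1\times C_2$ of length $m$ that embeds in both factors. We will map $\cI$ to an irreducible stack $\cP$ of dimension $17+g_1+g_2$ whose objects determine $(\Gamma,H|_\Gamma)$. Such a map is injective on points and bijective on automorphism groups, hence birational. It then suffices to show that $\cP$ is dominated by a unirational variety.

\smallskip
\emph{The case $\gamma=7$.} Let $\cP$ parametrize $(C_1,C_2,Z)$ together with the class of a line bundle of bidegree $(a,b)$ on $\Gamma$. The scheme $Z$ moves in an open subset of the Hilbert scheme of a smooth surface. The line bundle moves in a torsor under a connected group of dimension $7$. So $\cP$ is irreducible, of dimension
\[
(3g_1-3)+(3g_2-3)+2m+7=17+g_1+g_2 .
\]
A general object is given by $m$ points and a line bundle on each $C_i$, and by $m$ gluing constants. As $m\le8$, these data form a unirational variety.

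\smallskip
\emph{The case $\gamma=9$.} The pencil $|F|$ induces maps $f_i\colon C_i\to\PP^1$ of degree $e_i=FC_i$, which agree on $Z$. We have $H|_\Gamma=\omega_\Gamma(-F)$. Let $\cP$ parametrize, up to $\mathrm{PGL}_2$, the triples $(f_1,f_2,Z)$ with
\[
Z\subset\Theta:=C_1\times_{\PP^1}C_2 .
\]
The pairs $(f_1,f_2)$ form an irreducible family. The curve $\Theta\subset C_1\times C_2$ is always reduced, and in general it is smooth and connected. The condition $Z\subset\Theta$ is given by $m$ equations on the Hilbert scheme of the surface. By Brian\c con's bound on punctual Hilbert schemes \cite{Bri}, the solutions form a scheme of dimension at most $m$ for each $(f_1,f_2)$. So every component of $\cP$ dominates the family of pairs. Hence $\cP$ is irreducible, of dimension
\[
(2e_1+2g_1-2)+(2e_2+2g_2-2)-3+m=17+g_1+g_2 .
\]

Let $A_i^j$ be the space of maps $f_i\colon C_i\to\PP^1$ with $j$ points on $C_i$. It is unirational if $g_i=0$ or $j\le8$, and it maps to $(\PP^1)^j$ by evaluation. The fibre product of $A_1^j$ and $A_2^j$ over $(\PP^1)^j$ is the irreducible space $\mathcal T^j$ of pairs $(f_1,f_2)$ with $j$ points of $\Theta$. So $\mathcal T^j$ is unirational if one factor is unirational and the other is unirational over the function field of $(\PP^1)^j$. The latter property holds for $A_i^j$ in three situations.

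(i) \emph{$j=6$ and $h^0(f_i^*\cO(1))\ge4$.} Choose the curve, the points and the line bundle. The prescribed values impose six linear conditions on the two sections defining $f_i$. They are independent in general, because the products of these two sections with $H^0(f_i^*\cO(1))$ span a space of dimension $2h^0-1\ge7$.

(ii) \emph{$g_i=1$, $e_i=3$ and $j\le9$.} Then $f_i$ is the projection of a plane cubic from a fixed point. Choose one point on each of the $j$ prescribed lines, and then a cubic through these points.

(iii) \emph{$g_i=1$, $e_i=4$ and $j=8$, even with one more free point on $C_i$.} Then $f_i$ is the projection of an elliptic quartic in $\PP^3$ from a fixed line. We need points $P_1,\dots,P_9$ on the quartic, with $P_1,\dots,P_8$ on prescribed planes. Choose $P_1,\dots,P_7$, and let $q=(q_1,q_2,q_3)$ be the net of quadrics through them. The quartic is a fibre of $q\colon\PP^3\dashrightarrow\PP^2$. So we may write $P_8=[x]$ and $P_9=[y]$ with $q(x)=q(y)$. Given $v=y-x$, the vector $x$ solves the affine linear system
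\[
2q_l(x,v)+q_l(v)=0,\qquad l=1,2,3 .
\]
The singular points of the quadrics in the net form a curve, which a general secant of the quartic avoids. So the system has rank $3$, and its solutions form the line $x+\CC(x+y)$. Only $x$ lies over the eighth plane, since $P_9$ is not on that plane. Thus $v\in\CC^4$ rationally determines $P_8$, $P_9$ and the quartic.

For $k=96$ we have $(e_1,e_2)=(4,3)$, and for $k=117$ we have $(e_1,e_2)=(3,4)$. In both cases $\mathcal T^m$ is unirational by (ii), and it dominates $\cP$.

For $k=115$ and $145$ we have $(e_1,e_2)=(5,2)$ and $(4,3)$, and $\Theta$ has genus $6$. The space $\mathcal T^6$ is unirational by (i). The classes $(m-5)x_1+x_2+\dots+x_6$ with $x_l\in\Theta$ are dense in $\Pic^m(\Theta)$. A general $Z$ is non-special, so it is a linear choice once its class is given.

For $k=124$ we have $(e_1,e_2)=(4,3)$. The curve $\Theta$ has genus $9=m$, and the projection $\rho\colon\Theta\to C_1$ has degree $3$. By (iii), the data $(f_1,f_2,x_1,\dots,x_8,P)$ with $x_l\in\Theta$ and $P\in C_1$ form a unirational variety. The map
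\[
\Theta^8\times C_1\to\Pic^9(\Theta),\qquad(x,P)\mapsto x_1+\dots+x_7-x_8+\rho^*P
\]
is dominant. Indeed, a non-zero holomorphic form vanishing at eight general points of $\Theta$ is general, so its trace on $C_1$ is non-zero. Again $Z$ is a linear choice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Tables \ref{table:rr}, \ref{table:er} and \ref{table:plane} contain every value in the statement that is not covered by \cite[Theorem 1.2]{FHM}, except $k=11$. That case follows from $k=44$ by Lemma \ref{lem:cover}.
\end{proof}

\end{document}
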